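\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title{The optimal degree bound for indecomposable coverings of given genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neftin and Zieve classified the indecomposable coverings $X\to\mP^1$ of genus $g$ whose degree is at least an unspecified constant $N_g$. We show that for all large $g$ the least such constant is $\binom{6g+10}{2}+1$ if $g$ is even, and $\binom{6g+9}{2}+1$ if $g$ is odd. We extend the classification down to degree $17g^2$, where exactly ten further families appear. We also bound the genus from below for every primitive monodromy group of large degree, with optimal constants for the alternating and symmetric groups.
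\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsubsection*{The classification of monodromy groups}
A branched covering $f\colon X\to\mP^1$ of complex curves of degree $n>1$ is \emph{indecomposable} if it does not factor into coverings of smaller degree. Equivalently, its monodromy group $G\le S_n$ is primitive. Few primitive groups can occur when the genus $g$ of $X$ is small compared to $n$. This principle was put forward by Guralnick and Thompson \cite{GT}, and was established for most classes of primitive groups in a long series of papers, among them \cite{Gur,GN,LSa,LSh,FM}. Guralnick and Shareshian \cite{GS} treated alternating and symmetric groups for coverings with at least five branch points. Neftin and Zieve \cite{NZ,NZ2} settled the remaining cases. They proved that for fixed $g$ and large $n$, every indecomposable covering is of one of the following kinds, which we call \emph{standard}:
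\begin{itemize}
\item $G=A_n$ or $S_n$;
\item $G=A_\ell$ or $S_\ell$, $n=\binom{\ell}{2}$, $g=0$, with ramification as in \cite[Table 4.2]{NZ};
\item $A_\ell^2<G\le S_\ell\wr S_2$, $n=\ell^2$, $g\le1$, with ramification as in \cite[Table 3.1]{NZ2};
\item the Galois closure of $f$ has genus at most $1$ (see \cite[Proposition 9.5]{NZ} for the list).
\end{itemize}

Let $N_g$ be the least integer such that all indecomposable coverings of genus $g$ and degree at least $N_g$ are standard. Thus \cite[Theorem 1.1]{NZ} says that $N_g$ is finite. The genus bounds behind this theorem have the order of $\sqrt n$, with unspecified constants, and examples show that $N_g$ has no subquadratic upper bound; see \cite[\S1]{NZ2} and \cite[Example 5.5]{NZ}. We determine $N_g$ exactly, for all but finitely many $g$.

\begin{thm}\label{thm:Ng}
For every sufficiently large $g$,
\[
N_g=\binom{6g+10}{2}+1\quad\text{if $g$ is even,}\qquad
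N_g=\binom{6g+9}{2}+1\quad\text{if $g$ is odd.}
\]
\end{thm}

In particular $N_g\sim18g^2$. The formula is read off from a classification which continues below this threshold. Let $h$ be a covering of $\mP^1$ of degree $\ell\ge5$ with monodromy group $A_\ell$ or $S_\ell$. By its \emph{covering of pairs} we mean the quotient of its Galois closure by the stabilizer of a two-element set. This is an indecomposable covering of degree $\binom\ell2$.

\begin{thm}\label{thm:class}
There is an absolute constant $N$ such that every indecomposable covering of genus $g$ and degree $n\ge\max\{N,17g^2\}$ is either standard, or the covering of pairs of a rational function $h$ whose ramification type and degree $\ell$ are given in Table~\emph{\ref{table:new}}. Conversely, each of the ten rows of the table occurs, with monodromy group $A_\ell$ or $S_\ell$, for every $g\ge1$ allowed in that row.
\end{thm}

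\begin{rem}
We do not compute $N$, and we do not determine $N_g$ for small $g$. Some restriction on $g$ in Theorem~\ref{thm:Ng} is necessary. Indeed, $A_{15}$ is generated by elements of orders $2,3,7$ with product $1$ \cite{Con1}. The Riemann--Hurwitz formula forces their cycle types to be $[1^3,2^6]$, $[3^5]$, $[1,7^2]$. They have $57$, $35$ and $15$ cycles on pairs, and so give a nonstandard covering of genus $0$ and degree $105$.
\end{rem}

\subsubsection*{Main result}
Both theorems follow from a lower bound on the genus which covers all primitive groups. A primitive group $G$ is a \emph{Cameron group of type $(\ell,k,t)$}, where $\ell\ge5$, $1\le k<\ell/2$ and $t\ge1$, if $A_\ell^t\le G\le S_\ell\wr S_t$ and $G$ acts on $t$-tuples of $k$-element subsets of $\{1,\dots,\ell\}$. For such a group $n=\binom{\ell}{k}^t$, and we put
\[
u:=\frac{k(\ell-k)}{\ell(\ell-1)}.
\]
A covering has \emph{Hurwitz type} if its Galois closure has exactly three branch points, with ramification indices $2$, $3$ and $7$.

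\begin{thm}\label{thm:main}
Let $0<\eps<1$. Every nonstandard indecomposable covering $f\colon X\to\mP^1$ whose degree $n$ is sufficiently large in terms of $\eps$ satisfies one of the following:
\begin{enumerate}
\item $f$ is the covering of pairs of a rational function from Table~\emph{\ref{table:new}};
\item $G$ is a Cameron group with $kt=2$, and $g\ge(1-\eps)\ell/4$;
\item $G$ is a Cameron group with $kt\ge3$, and $g\ge(1-\eps)u(1-u)n/6$;
\item $f$ has Hurwitz type, and $(1-\eps)n/84\le g-1\le n/84$;
\item $g\ge(1-\eps)n/48$.
\end{enumerate}
\end{thm}

A Galois covering of genus $g\ge2$ has degree at most $84(g-1)$, and at most $48(g-1)$ unless it has Hurwitz type. By (4) and (5), both of these classical bounds hold asymptotically for nonstandard indecomposable coverings whose monodromy group is not a Cameron group.

For $G=A_\ell$ or $S_\ell$ with $\ell$ large, \cite[Theorem 1.4]{NZ} gives $g>a\ell$ for nonstandard coverings, with an unspecified $a>0$. Theorem~\ref{thm:main} yields the following sharp form.

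\begin{cor}\label{cor:Sn}
Let $\eps>0$, and let $\ell$ be sufficiently large in terms of $\eps$. Let $\tilde X\to\mP^1$ be a Galois covering with group $G=A_\ell$ or $S_\ell$, let $H\ne A_\ell$ be a maximal subgroup of index $n$, and let $g$ be the genus of $\tilde X/H$.
\begin{enumerate}
\item If $H$ is the stabilizer of a $2$-set, then $\tilde X/H\to\mP^1$ is standard or $g\ge(\ell-10)/6$.
\item If $H$ is the stabilizer of a $k$-set with $3\le k<\ell/2$, then
\[
g\ge(1-\eps)\,n\min\Bigl\{\frac{u(1-u)}{6},\frac1{84}\Bigr\}.
\]
\item If $H$ is transitive, then $g\ge(1-\eps)n/84$.
\end{enumerate}
\end{cor}

Equality occurs in (1) for every large $\ell\equiv10\pmod{12}$. The bound in (2) is asymptotically attained, uniformly in $k$, when $\ell\equiv1\pmod 3$. For fixed $k\ge3$ and arbitrary $\ell\to\infty$, the least genus is asymptotic to $\ell^{k-1}/(6(k-1)!)$. The constants $84$ and $48$ are optimal as well; see Example~\ref{exam:sharp}. We do not claim that Theorem~\ref{thm:main}(3) is optimal for each individual $t\ge2$.

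\subsubsection*{About the proof}
We attach to each branch cycle $x_i$ a typical order $m_i$, and express the genus through the orbifold with orders $m_i$ and the elements $x_i^{m_i}$. There are two ways of finding the $m_i$.

Suppose first that every nontrivial element of $G$ moves a fixed positive proportion of the points. Using character bounds of Larsen--Tiep \cite{LT} and Roichman \cite{Roi}, we show that an element with many fixed points has a very large centralizer in a minimal normal subgroup. The latter property is preserved by products, and this rules out spherical orbifolds. The fixed point ratios of Guralnick--Magaard \cite{GM} and Burness--Guralnick \cite{BG} then give the constant $48$. This part, in Sections \ref{sec:index} and \ref{sec:large}, refines the fixed point ratio method of \cite{GT,Gur} and depends on the classification of finite simple groups.

For Cameron groups with $k/\ell\to0$, we compare $f$ with the covering $h$ of degree $\ell t$ given by the imprimitive action; auxiliary coverings of this sort are used in \cite{GS,NZ,NZ2}. As in \cite[\S7]{NZ}, where the idea is credited to Do and Zieve, we show that the ramification of $h$ is almost that of a Galois covering. A switching argument (Section~\ref{sec:sets}) takes the place of Castelnuovo's inequality, and makes the estimates uniform in $k$ and $t$. Impossible ramification data are excluded in Section~\ref{sec:ram} by the translation method of \cite{GS} and \cite[Lemma 9.1]{NZ}. The parity condition in Theorem~\ref{thm:Ng} arises from a lifting invariant in the sense of Fried \cite{Fr} and Serre \cite{Ser}. When $kt=2$ and $g=o(\ell)$, we invoke the theorems of Neftin and Zieve.

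The rational functions in Table~\ref{table:new} are constructed in Appendix~\ref{sec:app}. Many similar ramification types are realized in infinitely many degrees by K\"onig, Leitner and Neftin \cite{KLN}, and Pascali and Petronio \cite{PP} treat coverings between Euclidean orbifolds. We need every admissible degree, together with the monodromy group. For this we use flat cone spheres, following Thurston \cite{Thu}.

\section{Preliminaries and notation}

\subsection{Monodromy and ramification}\label{sec:prelim}
Groups act on the right, and $(a,b)$ is the greatest common divisor of the integers $a$ and $b$. Let $f\colon X\to\mP^1$ have degree $n$, genus $g$, monodromy group $G\le\Sym(\Omega)$, and branch points $P_1,\dots,P_r$, listed in any order. The group $G$ is a quotient of
\[
\Pi:=\pi_1(\mP^1\setminus\{P_1,\dots,P_r\})=\langle\xi_1,\dots,\xi_r\mid\xi_1\cdots\xi_r=1\rangle,
\]
and the image $x_i$ of $\xi_i$ is the \emph{branch cycle} at $P_i$. Its cycle lengths form the multiset $E_f(P_i)$ of ramification indices over $P_i$. Fixed points count as cycles.

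Let $\psi(x)$ be the proportion of points of $\Omega$ fixed by $x$, and let $\E$ denote the mean value of a periodic function of the integer $a$. Then $x$ has $n\,\E\,\psi(x^a)$ cycles. Put $\iota(x):=1-\E\,\psi(x^a)$, and note that $\iota(x)\ge(1-\psi(x))/2$. The Riemann--Hurwitz formula reads
\begin{equation}\label{equ:RH}
D:=\frac{2g-2}{n}=-2+\sum_i\iota(x_i).
\end{equation}
Given $m_1,\dots,m_r\in\{1,2,\dots,\infty\}$, put $\chi:=-2+\sum_i(1-1/m_i)$, and put $y_i:=x_i^{m_i}$ when $m_i<\infty$. Separating the exponents $a$ which are divisible by $m_i$ gives
\begin{equation}\label{equ:master}
D=\chi+\sum_{m_i<\infty}\frac{\iota(y_i)}{m_i}-\sum_iB_i,\qquad B_i:=\E\bigl(\mathbf 1_{m_i\nmid a}\,\psi(x_i^a)\bigr)\ge0,
\end{equation}
where no integer is regarded as divisible by $\infty$. The number $nB_i$ is at most the number of cycles of $x_i$ whose length is not divisible by $m_i$.

The $m_i$ which exceed $1$ form the \emph{signature}. Let $\Pi_0$ be the normal closure in $\Pi$ of the elements $\xi_i^{m_i}$ with $m_i<\infty$. We use the following classical facts. If $\chi<0$, then $\Pi/\Pi_0$ is finite. If $\chi=0$, then $\Pi/\Pi_0$ is solvable and the signature is one of
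\begin{equation}\label{equ:euclid}
(2,3,6),\quad(2,4,4),\quad(3,3,3),\quad(2,2,2,2),\quad(2,2,\infty),\quad(\infty,\infty).
\end{equation}
If $\chi>0$, then $\chi\ge1/24$, except that $\chi=1/42$ for the signature $(2,3,7)$.

\subsection{Setup}\label{sec:setup}
Let $G$ be a Cameron group of type $(\ell,k,t)$. It acts faithfully and transitively on a set $\Sigma$ made of $t$ \emph{blocks} of size $\ell$. We identify $\Omega$ with the collection of subsets of $\Sigma$ which meet every block in $k$ points. Put
\[
L:=\ell t,\qquad K:=kt,\qquad p:=k/\ell=K/L,
\]
so that $p/2\le u\le p<1/2$ and $u\ge1/\ell$. For $x\in G$, let $\varphi(x)$ be the proportion of points of $\Sigma$ fixed by $x$, let $c(x)$ be the number of its cycles on $\Sigma$, and let $\ind(x):=L-c(x)$. The action on $\Sigma$ defines a covering $h\colon Y\to\mP^1$ of degree $L$, whose genus we denote by $g_Y$.

For an arbitrary primitive group $G$, define
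\[
\theta:=\begin{cases}\min\{1/24,\ u(1-u)/3\}&\text{if $G$ is a Cameron group,}\\ 1/24&\text{otherwise.}\end{cases}
\]
A \emph{sequence} will mean a sequence of indecomposable coverings with $n\to\infty$. Its index is suppressed, and limits and the symbols $O$ and $o$ refer to it. We discard finitely many terms without comment.

\section{Reduction to sequences of coverings}\label{sec:reduction}

Here we deduce the results of the introduction from three propositions. The first is proved in Section~\ref{sec:large}, and the other two in Section~\ref{sec:proof}.

\begin{prop}\label{prop:large}
Consider a sequence in which $D$ is bounded, $\theta$ is bounded away from $0$, and the Galois closures have genus at least $2$. Along a subsequence, either $D\ge\theta-o(1)$, or the coverings have Hurwitz type and $D\to1/42$.
\end{prop}

\begin{prop}\label{prop:three}
Consider a sequence with Cameron monodromy groups in which $K\ge3$, $p\to0$ and $D=O(p)$. Along a subsequence, $D\ge(1/3-o(1))p$.
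\end{prop}

\begin{prop}\label{prop:two}
Consider a sequence with Cameron monodromy groups in which $K=2$ and $4g/\ell\to\gamma$, where $0<\gamma<1$. Along a subsequence, $t=1$ and $h$ is a rational function from Table~\emph{\ref{table:new}}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose there is a sequence of counterexamples for some $\eps$. As (5) fails, $D$ is bounded. Passing to a subsequence, we may assume that $\theta$ is bounded away from $0$ or tends to $0$.

In the first case, every Cameron group in the sequence has $K\ge3$, since $n\to\infty$. Apply Proposition~\ref{prop:large}. Its first alternative gives (3) or (5), because $g>Dn/2$. Its second gives (4), because $D\le1/42$ for coverings of Hurwitz type by \eqref{equ:master}.

In the second case the groups are Cameron groups with $p\to0$, and $K\ge2$ since the coverings are nonstandard. If $K\ge3$ along a subsequence, then the failure of (3) gives $D<(1-\eps)p/3$, against Proposition~\ref{prop:three}. So let $K=2$. As (1) and (2) fail, Proposition~\ref{prop:two} shows that $g/\ell\to0$. But \cite[Theorem 1.4]{NZ} for $t=1$, and \cite[Theorem 1.2]{NZ2} for $t=2$, provide a constant $a>0$ such that $g>a\ell$ for all nonstandard coverings with $K=2$ and $\ell$ large. This is a contradiction.
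\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Ng} and \ref{thm:class}, and of Corollary \ref{cor:Sn}]
Apply Theorem~\ref{thm:main} with $\eps=1/100$. In case (2) we have $n\le\ell^2<17g^2$. In case (3) we have $n\ge\binom\ell3$ and $u(1-u)\ge1/(2\ell)$, so that $g$ is at least a constant multiple of $n^{2/3}$. Thus $n<17g^2$ for large $n$ in this case, and also in cases (4) and (5). This proves the first assertion of Theorem~\ref{thm:class}. The converse is Proposition~\ref{prop:exist}.

For given $g$, the largest $\ell$ in Table~\ref{table:new} is $6g+10$ if $g$ is even, and $6g+9$ if $g$ is odd. The corresponding coverings of pairs exist, and are nonstandard for $g\ge2$. As $\binom{6g+9}{2}\ge\max\{N,17g^2\}$ for large $g$, Theorem~\ref{thm:Ng} follows.

In Corollary~\ref{cor:Sn}, the action on the cosets of $H$ is faithful and primitive, of degree at least $\ell$. It has type $(\ell,k,1)$ if $H$ is the stabilizer of a $k$-set, and it is not a Cameron group if $H$ is transitive. So the corollary follows directly from Theorem~\ref{thm:main}.
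\end{proof}

\section{The ramification types in Theorems \ref{thm:class} and \ref{thm:main}}\label{sec:types}

In Table~\ref{table:new}, the symbol $m^*$ stands for as many entries $m$ as are needed to reach the sum $\ell$. The parity conditions on $g$ say that $\ell\equiv2\pmod4$ whenever $E_h(P_1)=[2^*]$.

\begin{table}[ht]
\caption{Ramification types of rational functions $h$ of degree $\ell$ whose covering of pairs has genus $g$. The last column is used in Lemma~\ref{lem:genus}.}\label{table:new}
\[
\begin{array}{|l|l|l|l|l|c|}
\hline
&E_h(P_1)&E_h(P_2)&E_h(P_3)&\ell&\text{cycles at }\ell_0\\
\hline
\text{A1}&[1^2,2^*]&[3^*]&[1,5,6^*]&6g+6&9,\ 5,\ 3\\
\text{A2}&[1,2^*]&[3^*]&[1,3,5,6^*]&6g+9&20,\ 12,\ 6\\
\hline
\text{B1}&[1,2^*]&[1^2,3^*]&[5,6^*]&6g+5&6,\ 4,\ 2\\
\text{B2}&[1,2^*]&[1,3^*]&[2,5,6^*]&6g+7&12,\ 7,\ 4\\
\text{B3}&[2^*]&[1^2,3^*]&[3,5,6^*]&6g+8,\ g\text{ odd}&16,\ 10,\ 4\\
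\text{B4}&[2^*]&[1,3^*]&[2,3,5,6^*]&6g+10,\ g\text{ even}&25,\ 15,\ 7\\
\hline
\text{C1}&[1,2^*]&[2,3^*]&[1,4,6^*]&6g+5&6,\ 3,\ 3\\
\text{C2}&[1,2^*]&[2^2,3^*]&[1,6^*]&6g+7&12,\ 7,\ 4\\
\text{C3}&[2^*]&[2,3^*]&[1,3,4,6^*]&6g+8,\ g\text{ odd}&16,\ 8,\ 6\\
\text{C4}&[2^*]&[2^2,3^*]&[1,3,6^*]&6g+10,\ g\text{ even}&25,\ 13,\ 9\\
\hline
\end{array}
\]
\end{table}

\begin{lem}\label{lem:genus}
Suppose $h$ has monodromy group $A_\ell$ or $S_\ell$ and one of the ramification types in Table~\emph{\ref{table:new}}. Then the genus $g$ of its covering of pairs satisfies the relation $\ell=6g+\ell_0$ shown there.
\end{lem}
\begin{proof}
A permutation with cycle lengths $e_1,\dots,e_s$ has $\sum_{a<b}(e_a,e_b)+\sum_a\lfloor e_a/2\rfloor$ cycles on pairs \cite[Lemma 4.1]{NZ}. For the cycle type $[E,m^*]$, with $E$ a fixed list, this number equals
\[
\frac{\ell^2}{2m}-\frac{\ell}{m}\Bigl(\frac{\delta}{2}+\sum_{e\in E}\bigl(e-(e,m)\bigr)\Bigr)+C,
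\]
where $\delta\in\{0,1\}$ is the parity of $m$, and $C$ is independent of $\ell$. In every row, the quantities $\sum_{e\in E}(e-(e,m))/m$ for the three branch points add up to $2/3$. By Riemann--Hurwitz, $2g-2$ therefore differs from $-\ell/2+\ell/6+2\ell/3=\ell/3$ by a constant depending only on the row. To find this constant we evaluate the three cycle counts at $\ell=\ell_0$. They are listed in the last column, and their sum is $\binom{\ell_0}{2}+2$, which corresponds to $g=0$.
\end{proof}

\section{Indices of elements of primitive groups}\label{sec:index}

\begin{lem}\label{lem:index}
Let $G$ be a primitive group and $1\ne y\in G$. Then $\iota(y)\ge3\theta$. If $y$ is a square in $G$, then $\iota(y)\ge6\theta$.
\end{lem}
\begin{proof}
\textbf{Case 1:} $G$ is not a Cameron group. It suffices to show that $\psi(y)\le4/7$, and that $\psi(y)\le1/2$ if $y$ is a square. Replacing $y$ by a power, we may assume that it has prime order. Suppose $\psi(y)>1/2$. By \cite[Theorem 1, Remark 1(c) and Corollary 3]{BG}, we then have $G\le G_1\wr S_b$ in product action, where $b\ge1$ and $G_1$ is $\Sp_{2m}(2)$ or $\mathrm O^\pm_{2m}(2)$; this includes $\mathrm U_4(2).2=\mathrm O_6^-(2)$. Moreover $\psi(y)\le4/7$, and $y$ is an element of $G_1^b$ with a single nontrivial coordinate, which is a transvection $\tau$.

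A square root of $y$ commutes with $y$, and so preserves this coordinate. It thus yields $w\in\Sp_{2m}(2)$ with $w^2=\tau$. Write $a^\tau=a+\langle a,v\rangle v$ with $v\ne0$. Since $w$ commutes with $\tau$, it fixes $v$. Hence for every vector $a$,
\[
\langle a^w,a\rangle=\langle a^\tau,a^w\rangle=\langle a,a^w\rangle+\langle a,v\rangle^2 .
\]
So $v$ is orthogonal to every vector, which is absurd.

\textbf{Case 2:} $G$ is a Cameron group. If $y$ moves a block, then $\psi(y)\le1/\binom\ell k\le1/5$, and $\iota(y)>1/4\ge6\theta$. So assume that $y$ preserves every block. Say that $A\in\Omega$ \emph{splits} a pair of points if it contains exactly one of them. A random $A$ splits a given pair within a block with probability $2u$. A set which splits $\{a,a^y\}$ is moved by $y$, so $\iota(y)\ge u\ge3\theta$.

Now let $y$ be a square, so that it is not a transposition of $\Sigma$. We may assume $u<1/4$, as otherwise $\iota(y)\ge u\ge6\theta$. If $y$ is a $3$-cycle, then $1-\psi(y)=3u$ and $\iota(y)=2u\ge6\theta$. In all other cases there are four distinct points $a,a^y,b,b^y$. Both $\{a,a^y\}$ and $\{b,b^y\}$ are split with probability $4u^2$ if they lie in different blocks, and with probability $4uu'$ if they lie in the same block, where
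\[
u':=\frac{(k-1)(\ell-k-1)}{(\ell-2)(\ell-3)}.
\]
The inequality $u'\le u$ is equivalent to $u\le(\ell-1)/(4\ell-6)$, and therefore holds. Thus $1-\psi(y)\ge4u-4u^2$, and $\iota(y)\ge2u(1-u)\ge6\theta$.
\end{proof}

The same computation shows that our constants cannot be improved.

\begin{exam}\label{exam:sharp}
For every large $\ell$, one of the types F4.1--F4.6 of \cite[Table 4.1]{NZ} occurs with monodromy group $A_\ell$ or $S_\ell$ \cite[Proposition A.1]{NZ}. Consider the action on $k$-sets, and take $(m_1,m_2,m_3)=(2,3,6)$ in \eqref{equ:master}. If $\ell\equiv1\pmod3$, then $y_1=y_2=1$ and $y_3$ is a double transposition. Hence $D\le u(1-u')/3$, where $u'=u+O(1/\ell)$. For the other $\ell$, we have $y_1=y_3=1$ and $y_2$ is a transposition, so $D\le u/3$.

For every large $\ell$, the group $A_\ell$ is a quotient of both the $(2,3,7)$ and the $(2,3,8)$ triangle group \cite{Con1,Con2}. By \eqref{equ:master}, every primitive action of $A_\ell$ thus arises from a covering with $D\le1/42$, and also from a covering with $D\le1/24$ which does not have Hurwitz type. Together with Theorem~\ref{thm:class}, this proves the optimality claims made after Corollary~\ref{cor:Sn}.
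\end{exam}

\section{The genus when $\theta$ is bounded from below}\label{sec:large}

Throughout this section we consider a sequence in which $\theta$ is bounded away from $0$. Let $M$ be a minimal normal subgroup of $G$. It is transitive, so $\abs M\to\infty$. We need two character bounds, in which $c_1,c_2>0$ and $0<c_3<1$ are absolute constants. If $T$ is a simple group of Lie type, $\omega$ an irreducible character of $T$, and $x\in T$, then by the main theorem of \cite{LT},
\begin{equation}\label{equ:LT}
\abs{\omega(x)}/\omega(1)\le\omega(1)^{-c_1\log\abs{x^T}/\log\abs T}.
\end{equation}
If $\omega_\lambda$ is the irreducible character of $S_\ell$ whose diagram $\lambda$ has first row $\lambda_1$ and first column $\lambda_1'$, and $x$ moves $s$ points, then by the main theorem of \cite{Roi},
\begin{equation}\label{equ:Roi}
\abs{\omega_\lambda(x)}/\omega_\lambda(1)\le\max\{\lambda_1/\ell,\ \lambda_1'/\ell,\ c_3\}^{c_2s}\qquad(\ell\ge5).
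\end{equation}

\begin{lem}\label{lem:few}
For every $\eta>0$, the number of $x\in M$ with $\psi(x)\ge\eta$ is $\abs M^{o(1)}$.
\end{lem}
\begin{proof}
We may pass to subsequences. The claim is clear if $M$ is regular. Otherwise, by the O'Nan--Scott theorem \cite[Chapter 4]{DM}, $M=U^b$ acts coordinatewise on $\Omega=\Delta^b$, and for some nonabelian simple group $T$ one of the following holds:
\begin{enumerate}
\item[(i)] $U=T^s$ with $s\ge2$, acting on the cosets of the diagonal subgroup;
\item[(ii)] $U=T$ is the socle of an almost simple primitive group $G_1\le\Sym(\Delta)$, and $G\le G_1\wr S_b$.
\end{enumerate}
The number $\psi(x)$ is the product of the fixed point ratios of the coordinates of $x$. If $\abs U$ is bounded, then an element with $\psi(x)\ge\eta$ has boundedly many nontrivial coordinates, and there are $b^{O(1)}=\abs M^{o(1)}$ such elements. So assume $\abs U\to\infty$, and hence $\abs\Delta\to\infty$. Let $Z$ be the set of elements of $U$ with fixed point ratio at least $\eta$ on $\Delta$. It suffices to show that $\abs Z=\abs U^{o(1)}$.

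In case (i), a nontrivial element with a fixed point is conjugate to some $(a,\dots,a)$ with $a\ne1$, and has fixed point ratio $\abs{a^T}^{1-s}$. This tends to $0$ because $\abs T\le\abs{a^T}!$. So $Z=\{1\}$.

In case (ii), suppose first that $T$ is of Lie type over $\mF_q$, of untwisted rank $v$. Its nontrivial irreducible characters have degrees tending to infinity \cite{LaSe}, and its permutation character on $\Delta$ contains the trivial character once. By \eqref{equ:LT}, $\abs{x^T}=\abs T^{o(1)}$ uniformly for $x\in Z$. If $v$ is bounded, then by \cite{LaSe} every proper subgroup of $T$ has index at least a fixed positive power of $\abs T$, so $Z=\{1\}$. If $v\to\infty$, then $T$ has at most $(6q)^v=\abs T^{o(1)}$ conjugacy classes \cite{LP}, and the claim follows.

It remains to treat $T=A_\ell$. If $\abs\Delta\le\ell^{O(1)}$ along a subsequence, then $\Delta$ is the set of $k$-sets for some bounded $k$, by \cite[Theorems 5.2A and 5.2B]{DM}. This would give $\theta\to0$. So $\abs\Delta$ grows faster than every power of $\ell$. Let $\pi$ be the permutation character of $S_\ell$ on the cosets of a point stabilizer of $T$ in $\Delta$. The fixed point ratio of $x\in T$ is at most $2\pi(x)/\pi(1)$.

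Fix $\delta>0$, and fix $j$ with $2\exp(-c_2\delta j)<\eta$. There are boundedly many $\lambda$ with $\max\{\lambda_1,\lambda_1'\}\ge\ell-j$. For each of them the degree of $\omega_\lambda$, and hence its multiplicity in $\pi$, is at most $\ell^j$. So they contribute $o(\pi(1))$ to $\pi(x)$. If $x$ moves at least $\delta\ell$ points, then \eqref{equ:Roi} bounds all other character ratios by $\exp(-c_2\delta j)$, and so $x\notin Z$. Hence $\abs Z\le\ell^{2\delta\ell}$. Since $\delta$ is arbitrary, $\abs Z=\abs T^{o(1)}$.
\end{proof}

Call a choice of $x\in G$, one for each term of the sequence, \emph{small} if $[M:C_M(x)]=\abs M^{o(1)}$. Inverses and conjugates of small elements are small, and so is a product of two small elements.

\begin{lem}\label{lem:small}
If $\psi(x)$ is bounded away from $0$, then $x$ is small.
\end{lem}
\begin{proof}
Say $\psi(x)\ge\delta>0$. As $M$ is transitive, the proportion of points fixed by both $x$ and $x^a$ has average $\psi(x)^2$ over $a\in M$. So for at least $\delta^2\abs M/2$ elements $a$, the commutator $x^{-1}x^a\in M$ satisfies $\psi(x^{-1}x^a)\ge\delta^2/2$. Each commutator arises from exactly $\abs{C_M(x)}$ elements $a$. Now apply Lemma~\ref{lem:few}.
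\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
By \eqref{equ:RH} and Lemma~\ref{lem:index}, $r$ is bounded. Pass to a subsequence in which $r$ is constant and, for all $i$ and $e$, the proportion of points lying in $e$-cycles of $x_i$ has a limit $\pi_{i,e}$. Let $m_i$ be the greatest common divisor of the $e$ with $\pi_{i,e}>0$, and put $m_i:=\infty$ if there are none. For any fixed $E$, the permutation $x_i$ has at most $n/E+o(n)$ cycles whose length is not divisible by $m_i$. Hence $B_i\to0$, and
\begin{equation}\label{equ:limit}
D=\chi+\sum_{m_i<\infty}\frac{\iota(y_i)}{m_i}+o(1).
\end{equation}

\textbf{Step I:} \emph{We show that $\chi\ge0$.} Each $y_i$ is a fixed product of elements $x_i^{\pm e}$ with $\pi_{i,e}>0$, and so is small by Lemma~\ref{lem:small}. Hence every fixed element of $\Pi_0$ has small image in $G$. Suppose $\chi<0$. Then $\Pi_0$ has finite index in $\Pi$ and is finitely generated. Its image $G_0$ is a normal subgroup of bounded index in $G$, and $[M:C_M(G_0)]=\abs M^{o(1)}$. Thus $C_M(G_0)$ is a nontrivial normal subgroup of $G$, and must equal $M$. So $C_G(M)$ has bounded index in $G$.

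A nonabelian $M$ would embed in $G/C_G(M)$, so $M$ is abelian and $C_G(M)=M$. Therefore $G=\mF_q^d\rtimes H$ with $q$ prime and $H$ irreducible of bounded order. As $d\le\abs H$, we have $q\to\infty$, and every nontrivial $x\in G$ has $\psi(x)\le1/q$. Consequently $x_i^e=1$ whenever $\pi_{i,e}>0$. Then all $y_i$ are trivial, so $G_0=1$ and $\abs G$ is bounded, a contradiction.

\textbf{Step II:} \emph{We estimate \eqref{equ:limit}.} If $\chi\ge1/24$, then $D\ge\theta-o(1)$. Otherwise the signature is $(2,3,7)$ or appears in \eqref{equ:euclid}. Suppose all $y_i$ are trivial along a subsequence. If $\chi=0$, the Galois closures have genus at most $1$, which is excluded. So the coverings have Hurwitz type, and $D\to1/42$.

We may therefore assume that $y_i\ne1$ for some fixed $i$. If $\chi=0$, then either $m_i\le3$, or $m_i\in\{4,6\}$ and $y_i$ is a square. In both cases $\iota(y_i)/m_i\ge\theta$ by Lemma~\ref{lem:index}. If $\chi=1/42$, then $D\ge1/42+3\theta/7-o(1)$, and $1/42+3\theta/7\ge\theta$ because $\theta\le1/24$.
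\end{proof}

\section{Relating the actions on sets and on points}\label{sec:sets}

From now on $G$ is a Cameron group, with the notation of Section~\ref{sec:setup}.

\begin{lem}\label{lem:switch}
Let $y\in G$, and write $\psi=\psi(y)$ and $\varphi=\varphi(y)$. Then:
\begin{enumerate}
\item $\psi\le\varphi^K+4p(1-\psi)$;
\item if $K\ge3$, then $\psi\le\varphi^K+12p(\varphi+p)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $y$ fixes $f_j$ points of the $j$-th block, then the proportion of sets in $\Omega$ which it fixes pointwise is
\[
\prod_j\binom{f_j}{k}\Big/\binom\ell k\le\prod_j(f_j/\ell)^k\le\varphi^K .
\]
Let $\mathcal A$ consist of the sets in $\Omega$ which are fixed by $y$, but not pointwise. Let $\mathcal A'$ consist of the $A'\in\Omega$ with $1\le\abs{A'^y\setminus A'}\le2$.

For each $A\in\mathcal A$ choose $a\in A$ with $a^y\ne a$. Replace $a$ by one of the $\ell-k$ points $b\notin A$ in the block of $a$. The resulting set $A'$ satisfies
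\[
a\in A'^y\setminus A'\subseteq\{a,b^y\},
\]
so $A'\in\mathcal A'$. Given $A'$, there are at most two choices for $a$, and then at most $k$ for $b$. Hence $(\ell-k)\abs{\mathcal A}\le2k\abs{\mathcal A'}$, and so $\abs{\mathcal A}\le4p\abs{\mathcal A'}$. No member of $\mathcal A'$ is fixed by $y$, which gives (1).

A random $A\in\Omega$ contains a given point with probability $p$, and two given points with probability at most $p^2$. So the expectation of $\abs{A^y\cap A}$ is at most $L(p\varphi+p^2)=K(\varphi+p)$. If $K\ge3$, every $A'\in\mathcal A'$ has $\abs{A'^y\cap A'}\ge K-2\ge K/3$. Markov's inequality gives $\abs{\mathcal A'}\le3(\varphi+p)n$, and (2) follows.
\end{proof}

\section{Almost Galois ramification}\label{sec:almost}

In Sections \ref{sec:almost}--\ref{sec:proof} we consider a sequence with Cameron monodromy groups in which
\[
K\ge2,\qquad p\to0,\qquad D=O(p).
\]
The parameters $k$ and $t$ need not be bounded. Cycles are now always cycles on $\Sigma$.

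\begin{prop}\label{prop:almost}
After passing to a subsequence, $r$ and $g_Y$ are constant, and there are constants $m_1,\dots,m_r$ with $\chi=0$ such that:
\begin{enumerate}
\item if $m_i<\infty$, the multiset of cycle lengths of $x_i$ other than $m_i$ is constant;
\item if $m_i=\infty$, the number of cycles of $x_i$ is constant.
\end{enumerate}
\end{prop}
\begin{proof}
Put $D_h:=(2g_Y-2)/L=-2+\sum_i\E(1-\varphi(x_i^a))$, so that $D_h\ge-2/L\ge-p$. Lemma~\ref{lem:switch}(1) and \eqref{equ:RH} give
\begin{equation}\label{equ:defect}
0\le\sum_i\E\bigl(\varphi(x_i^a)-\varphi(x_i^a)^K\bigr)\le D-D_h+4p(2+D).
\end{equation}
Hence $D_h=O(p)$, and the sum in \eqref{equ:defect} is $O(p)$. In particular $\sum_iV_i=O(p)$, where $V_i:=\E(\varphi(x_i^a)-\varphi(x_i^a)^2)$.

\textbf{Step I:} \emph{The signature.} Choose two points of $\Sigma$ independently at random, and let $e,e'$ be the lengths of their cycles under $x_i$. Then $c(x_i)/L$ is the expectation of $1/e$, and $V_i$ is the expectation of $1/e-1/\operatorname{lcm}(e,e')$. The latter quantity is nonnegative, and is at least $1/(2e)$ when $e'>e$. Let $m_i$ be the least integer with $\Pr(e\le m_i)\ge1/2$. Then also $\Pr(e'\ge m_i)\ge1/2$, and we obtain
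\begin{equation}\label{equ:median}
\sum_{j<m_i}\frac{\Pr(e=j)}{j}\le4V_i,\qquad\frac{\Pr(e>m_i)}{m_i}\le4V_i .
\end{equation}
It follows that $\abs{c(x_i)/L-1/m_i}\le4V_i$, and so $\sum_i(1-1/m_i)=2+D_h+O(p)\to2$. At most four of the $m_i$ exceed $1$, and we list them first. Pass to a subsequence in which each of these is constant or tends to infinity, and in the latter case replace it by $\infty$. Then $\chi=0$.

\textbf{Step II:} \emph{The elements $y_i$.} Let $m_i<\infty$, so that $m_i\le6$. By \eqref{equ:median}, $\Pr(e\ne m_i)\le48V_i$, which tends to $0$ uniformly in $i$. Hence every power $y$ of $y_i$ has $\varphi(y)\ge1/2$. Let $s(y)$ be the number of points moved by $y$, and put $F(s):=1-\exp(-ps/2)$. Since $(K-1)/L\ge p/2$ and $F$ is concave, for $y_i\ne1$ we have
\[
1-\varphi(y)^{K-1}\ge F(s(y))\ge\frac{s(y)}{s(y_i)}F(s(y_i)).
\]
The mean of $s(y)$ over the powers of $y_i$ is $\ind(y_i)\ge s(y_i)/2$. So the $i$-th term of the sum in \eqref{equ:defect} is at least $F(s(y_i))/24$. As $F$ is subadditive, $F(\sum_is(y_i))=O(p)$. Therefore $\sum_is(y_i)$ is bounded. In particular $r$ is bounded.

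\textbf{Step III:} \emph{The remaining cycles.} Since $\chi=0$, the Riemann--Hurwitz formula for $h$ is
\begin{equation}\label{equ:RHh}
2g_Y-2=\sum_{m_i<\infty}\ \sum_{e\in E_h(P_i)}\Bigl(\frac e{m_i}-1\Bigr)-\sum_{m_i=\infty}c(x_i).
\end{equation}
By Step II, the cycles with $e>m_i$ have bounded total length. Each cycle with $e<m_i$ contributes at most $-1/6$. So the number of such cycles, the numbers $c(x_i)$ with $m_i=\infty$, and $g_Y$ are all bounded. A further subsequence makes these data constant.
\end{proof}

We keep this subsequence, and define the constants
\[
R:=\sum_{m_i<\infty}\frac{\ind(y_i)}{m_i},\qquad
W:=\sum_{m_i<\infty}\ \sum_{e\in E_h(P_i)}\Bigl(1-\frac{(e,m_i)}{m_i}\Bigr),\qquad
c:=\sum_{m_i=\infty}c(x_i).
\]
Since $\ind(y_i)=\sum_e(e-(e,m_i))$, formula \eqref{equ:RHh} becomes
\begin{equation}\label{equ:R}
R=2g_Y-2+W+c.
\end{equation}
Some $y_i$ is nontrivial, as $G$ is not solvable. If $m_i$ is even, then $y_i$ is a square and $\ind(y_i)$ is even. Hence $R\ge1/3$, and $R$ is a positive integer if the signature contains $\infty$.

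An element which moves a bounded number $s$ of points of $\Sigma$ has $1-\psi=sp+O(p^2)$. Indeed, it fixes each set containing none of these points, and moves each set containing exactly one. So $\iota(y_i)=p\ind(y_i)+O(p^2)$, and \eqref{equ:master} gives
\begin{equation}\label{equ:D}
D=pR-\sum_iB_i+O(p^2).
\end{equation}
Finally, we may assume that for $m_i=\infty$ the limit
\[
\sigma_i:=\lim L\,\E\bigl(\varphi(x_i^a)^2\bigr)=\lim\frac1L\sum_{e,e'\in E_h(P_i)}(e,e')
\]
exists. The sum runs over ordered pairs of cycles, possibly equal, so $1\le\sigma_i\le c(x_i)$. Put $\sigma:=\sum_{m_i=\infty}\sigma_i$.

\section{Nonoccurring ramification data}\label{sec:ram}

We use the translation method in the following form.

\begin{lem}\label{lem:translate}
Suppose $g_Y=0$, and let $\rho\colon\Pi\to Q$ be a surjection onto a finite solvable group. Then some subgroup $Q_1$ of index at most $t$ in $Q$ is generated by a tuple with product $1$ which has one entry for each cycle of each $x_i$. The entry for an $e$-cycle of $x_i$ is conjugate in $Q$ to $\rho(\xi_i)^e$.
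\end{lem}
\begin{proof}
The stabilizer $\Pi_1\le\Pi$ of a point of $\Sigma$ is the fundamental group of the sphere $Y$ punctured over $P_1,\dots,P_r$. Loops around the punctures give the required generators of $Q_1:=\rho(\Pi_1)$. The $\Pi$-set $Q_1\backslash Q$ is a quotient of $\Sigma$, and $G$ acts on it through a solvable group. So the perfect group $A_\ell^t$ acts trivially on it. As $A_\ell^t$ has $t$ orbits on $\Sigma$, we get $[Q:Q_1]\le t$.
\end{proof}

\subsection{Signatures containing $\infty$}
Call the $c$ cycle lengths of the $x_i$ with $m_i=\infty$ the \emph{cusp lengths}, and label them. For sequences of positive integers $a,b\le L$, write $a\sim b$ if $(a,b)/L$ is bounded away from $0$. We may assume that $(a,b)/L$ converges whenever each of $a,b$ is a cusp length or $L$. For these numbers, $a\not\sim b$ then means $(a,b)=o(L)$.

Two divisors $d_1,d_2$ of $a$ satisfy $(d_1,d_2)\ge d_1d_2/a$. So if $a\sim b_1,\dots,a\sim b_s$, then $\gcd(a,b_1,\dots,b_s)/L$ is bounded away from $0$. In particular $\sim$ is transitive, and $a\sim b$ for every integer combination $b$ of $a,b_1,\dots,b_s$ with $0<b\le L$.

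\begin{lem}\label{lem:cusps}
Suppose the signature contains $\infty$, and let $d$ be the greatest common divisor of the cusp lengths.
\begin{enumerate}
\item If the signature is $(2,2,\infty)$ and $g_Y=W=0$, then $2d\le t$.
\item If $g_Y=0$ and $W\le1$, then some cusp length $e$ has $e\not\sim L$.
\item We have $\sigma\le R+1$. Moreover $\sigma\le R$ unless $g_Y=W=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Here $2W$ is the number of cycles of odd length of the $x_i$ with $m_i=2$. There are two such $i$ or none, so $W$ is an integer. Let $Q$ be cyclic of order $d$ for the signature $(\infty,\infty)$, and dihedral of order $2d$ for $(2,2,\infty)$. Map $\Pi$ onto $Q$ by sending $\xi_i$ to an element of order $1$, $2$ or $d$, according as $m_i=1$, $2$ or $\infty$.

Suppose $g_Y=0$ and $W\le1$. The nontrivial entries of the tuple in Lemma~\ref{lem:translate} are $2W$ involutions, so $\abs{Q_1}=1+W$. This proves (1), and shows that $d\le t=o(L)$, which proves (2).

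Under the same assumptions, take $x_i$ having a cusp length $\not\sim L$. No cycle length $e$ of $x_i$ can satisfy $e\sim e'$ for all cycle lengths $e'$ of $x_i$. For then $e\sim L$ by summing, and so $e'\sim L$ for all $e'$. Hence $\sum_{e'}(e,e')\le(c(x_i)-1)e+o(L)$ for each $e$. It follows that $\sigma\le c-1$, and $c-1=R+1-W$ by \eqref{equ:R}. In the remaining cases $2g_Y+W\ge2$, and so $\sigma\le c\le R$. This proves (3).
\end{proof}

\subsection{The signature $(2,3,6)$}

\begin{lem}\label{lem:236}
Suppose $t=1$, $k=2$, the signature is $(2,3,6)$, and $R=2/3$. Then $h$ is a rational function from Table~\emph{\ref{table:new}}.
\end{lem}
\begin{proof}
Let $(m_1,m_2,m_3)=(2,3,6)$, and give an $e$-cycle of $x_i$ the \emph{weight} $j:=6e/m_i$. Summing over all cycles of all $x_i$, the definition of $R$ and \eqref{equ:RHh} give
\[
\sum\bigl(j-(j,6)\bigr)=4,\qquad\sum(6-j)=12(1-g_Y).
\]
The number $j-(j,6)$ is $0$ for $j\mid6$, is $2$ for $j=4$, is $4$ for $j=5$, and is at least $6$ for $j\ge7$. So the weights not dividing $6$ are $\{5\}$ or $\{4,4\}$. In particular $r=3$ and $g_Y=0$. By the second equation, the weights different from $6$ form one of the multisets
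\begin{equation}\label{equ:weights}
\text{A}\colon\{1,3,3,5\},\qquad\text{B}\colon\{2,2,3,5\},\qquad\text{C}\colon\{1,3,4,4\},\qquad\{2,2,4,4\}.
\end{equation}
The weights $1$ and $5$ can only lie over $P_3$. The weight $3$ lies over $P_1$ or $P_3$, and the weights $2$ and $4$ lie over $P_2$ or $P_3$. We apply Lemma~\ref{lem:translate} three times; here $Q_1=Q$ since $t=1$.

First let $Q=C_2$, with $\rho(\xi_1),\rho(\xi_2),\rho(\xi_3)$ of orders $2,1,2$. The nontrivial entries of the tuple correspond to the odd weights. This excludes $\{2,2,4,4\}$.

Next let $Q=S_3$, with orders $2,3,2$. If $E_h(P_2)=[3^*]$, the nontrivial entries again correspond to the odd weights. In cases B and C there are only two of them, so $Q_1$ would be cyclic. Hence $E_h(P_2)\ne[3^*]$ in these cases.

Finally let $Q=\SL_2(\mF_3)$, with $\rho(\xi_2)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\rho(\xi_3)=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Then $\rho(\xi_1)$ has trace $0$, so its square is $-1$. Suppose $E_h(P_1)=[2^*]$. The nontrivial entries are then $\ell/2$ copies of $-1$, and one element of order $3$ for each weight prime to $3$. In case A there are two such weights, so $Q_1$ would be abelian. In cases B and C there are three, giving elements $a,b,b'$ of order $3$ with $abb'=(-1)^{\ell/2}$. As $Q_1$ is nonabelian, $a$ and $b$ do not commute. In a suitable basis, $a=\left(\begin{smallmatrix}1&\alpha\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\\beta&1\end{smallmatrix}\right)$ with $\alpha\beta\ne0$. Then $ab$ has trace $2+\alpha\beta\ne2$, and so does not have order $3$. Hence $\ell/2$ is odd.

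The placements of the weights which remain are two in case A and four in each of the cases B and C. Together with Lemma~\ref{lem:genus}, they give Table~\ref{table:new}.
\end{proof}

\section{Proof of Propositions \ref{prop:three} and \ref{prop:two}}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
If $m_i<\infty$ and $m_i\nmid a$, then $\varphi(x_i^a)=O(1/L)=O(p)$. So Lemma~\ref{lem:switch}(2) gives $B_i=O(p^2)$. If $m_i=\infty$, then $\E\,\varphi(x_i^a)=c(x_i)/L=O(p)$, and the same lemma gives $B_i\le(\sigma_i+o(1))/L+O(p^2)$. By \eqref{equ:D},
\[
D/p\ge R-\sigma/K-o(1).
\]
If the signature does not contain $\infty$, then $\sigma=0$ and $R\ge1/3$. Otherwise $R\ge1$, and $\sigma\le R+1\le2R$ by Lemma~\ref{lem:cusps}(3). Then $R-\sigma/K\ge R(1-2/K)\ge1/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We may assume that $t\in\{1,2\}$ is constant. We have $p=2/L$, $n=(1+o(1))L^2/(2t)$ and $LD\to\gamma$, so Section~\ref{sec:almost} applies. For $t=2$, say that an element \emph{swaps} if it interchanges the two blocks. We may assume that the set of $i$ for which $x_i$ swaps is constant. This set is nonempty and has even size. A swapping element has only cycles of even length.

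\textbf{Step I:} \emph{A formula for $\gamma$.} A member of $\Omega$ fixed by $y$ either consists of two fixed points of $y$, or is a $2$-cycle of $y$. For $t=2$, the $2$-cycles of $y$ belong to $\Omega$ exactly when $y$ swaps.

Let $m_i<\infty$ and $m_i\nmid a$. Then $x_i^a$ has boundedly many fixed points. It has $L/2+O(1)$ cycles of length $2$ if $m_i$ is even and $a\equiv m_i/2\pmod{m_i}$, and boundedly many otherwise. Hence $L\sum_{m_i<\infty}B_i$ tends to
\[
\beta:=\sum_{m_i\text{ even}}\frac1{m_i}\quad\text{if $t=1$,}\qquad
\beta:=\sum_{\substack{m_i\in\{2,6\}\\ x_i\text{ swaps}}}\frac2{m_i}\quad\text{if $t=2$.}
\]

Let $m_i=\infty$. The mean number of $2$-cycles of $x_i^a$ is at most $c(x_i)/2$, so they contribute $O(L^{-2})$ to $B_i$. If $t=1$, the proportion of pairs fixed pointwise is $\varphi^2+O(\varphi/L)$. If $t=2$ and $x_i$ swaps, this proportion is $\varphi^2$, since $x_i^a$ has equally many fixed points in the two blocks. In both cases $LB_i\to\sigma_i$. By \eqref{equ:D},
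\begin{equation}\label{equ:gamma}
\gamma=2R-\beta-\sigma,
\end{equation}
unless $t=2$ and some $x_i$ with $m_i=\infty$ does not swap. That case is postponed to Step IV.

\textbf{Step II:} \emph{Signatures without $\infty$.} Here $\sigma=0$. For $(2,2,2,2)$ and $(2,4,4)$, both $2R$ and $\beta$ are integers, contrary to $0<\gamma<1$. For $(3,3,3)$ we have $\beta=0$ and $W\in\frac23\mZ$. Then $R\in\frac23\mZ$ by \eqref{equ:R}, so $\gamma\in\frac43\mZ$, which is again impossible.

For $(2,3,6)$ with $t=2$, the branch cycles with $m_i=2$ and $m_i=6$ swap. So $\beta=4/3$ and $W\in\frac23\mZ$, and once more $\gamma\in\frac43\mZ$. For $(2,3,6)$ with $t=1$, we have $\gamma=2R-2/3$ and $R\in\frac13\mZ$. Hence $R=2/3$, and Lemma~\ref{lem:236} gives the assertion.

\textbf{Step III:} \emph{Signatures with $\infty$, when \eqref{equ:gamma} holds.} For $(\infty,\infty)$ we have $\beta=0$, and $2\le\sigma\le R+1$ by Lemma~\ref{lem:cusps}(3). For $(2,2,\infty)$ we have $\beta=1$. Here $t$ divides every cusp length, so Lemma~\ref{lem:cusps}(1) excludes $g_Y=W=0$, and hence $1\le\sigma\le R$. In both cases
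\[
R-1\le\gamma\le2(R-1).
\]
As $R$ is an integer, this contradicts $0<\gamma<1$.

\textbf{Step IV:} \emph{The remaining case.} Now $t=2$, the signature is $(2,2,\infty)$, and both branch cycles with $m_i=2$ swap. Thus $\beta=2$ and $W=0$. The branch cycle with $m_i=\infty$ has, say, $c'$ cycles on the first block and $c''\ge c'$ cycles on the second. For this branch cycle $LB_i\to2S$, where
\[
S:=\lim\frac1\ell\sum_{e,e'}(e,e'),
\]
with $e$ running over its cycle lengths on the first block, and $e'$ over those on the second. We have $S\le c'$. Also $2S\le\sigma$, since $\psi\le\varphi^2$ for elements which do not swap. By \eqref{equ:D} and \eqref{equ:R},
\[
\gamma/2=R-1-S=c'+c''+2g_Y-3-S .
\]
We show that $\gamma\le0$ or $\gamma\ge1$. If $c''+2g_Y\ge4$, then $\gamma\ge2$. If $g_Y=1$ and $c'=c''=1$, then $S=1$ and $\gamma=0$. So let $g_Y=0$ and $c''\le3$. If $c'+c''\le3$, then $\gamma\le0$. By Lemma~\ref{lem:cusps}(2), not all cusp lengths are $\sim\ell$. Four possibilities for $(c',c'')$ are left.

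\emph{Case $(3,3)$.} Here $R=4$ and $2S\le\sigma\le5$, so $\gamma\ge1$.

\emph{Case $(1,3)$.} The three lengths $e'$ add up to $\ell$. If two of them were $\sim\ell$, then so would be the third. So at most one is, and it has $(e',\ell)\le\ell/2$. Thus $S\le1/2$ and $\gamma\ge1$.

\emph{Case $(2,3)$.} Let $a,b$ be the lengths on the first block. If $a\not\sim b$, then each $e'$ is related to at most one of $a$ and $b$. If $a\sim b$, then both are $\sim\ell$, and as before at most one $e'$ is $\sim\ell$. Either way $S\le1$, and $\gamma\ge2$.

\emph{Case $(2,2)$.} Let the lengths be $a,b$ and $a',b'$, so that $a+b=a'+b'=\ell$. If $\{a,b\}=\{a',b'\}$ infinitely often, then $S\ge1$ and $\gamma\le0$. So assume that these two sets are disjoint. If $S=0$, then $\gamma=2$; otherwise we may assume $a\sim a'$. Each of the relations $a\sim b'$ and $b\sim a'$ would make all four lengths $\sim\ell$. The relation $b\sim b'$ would give $a\sim\abs{a-a'}=\abs{b-b'}\sim b'$, with the same consequence. Hence $S=\lim(a,a')/\ell\le1/2$, and $\gamma\ge1$.
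\end{proof}

\appendix

\section{Existence of the rational functions in Table \ref{table:new}}\label{sec:app}

\begin{prop}\label{prop:exist}
For each row of Table~\emph{\ref{table:new}} and each $g\ge1$ allowed in it, there is a rational function of the given degree $\ell$ and ramification type whose monodromy group is $A_\ell$ or $S_\ell$.
\end{prop}

By theorems of Jordan \cite[Theorem 3.3E and Example 3.3.1]{DM}, a primitive group of degree $\ell\ge9$ contains $A_\ell$ as soon as it contains a transposition, a double transposition or a $5$-cycle. In the rows A and B the element $x_3^6$ is a $5$-cycle. In the rows C the element $x_2^3$ is a transposition or a double transposition. So it is enough to construct indecomposable coverings with the given ramification.

\begin{proof}[Proof for the rows A]
Let $\ell\ge12$ be divisible by $3$, and put $x_2:=(1,2,3)(4,5,6)\cdots(\ell-2,\ell-1,\ell)$. Let $x_1$ be the product of $(1,2)$ and those of the transpositions
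\[
(6i+3,6i+4),\qquad(6i+5,6i+7),\qquad(6i+6,6i+8)\qquad(i\ge0)
\]
whose entries are at most $\ell$. It has one fixed point if $\ell$ is odd, and two if $\ell$ is even. The cycles of $x_3^{-1}:=x_1x_2$ are $(2)$ and $(1,3,5,8,4)$, the cycles
\[
(6i,6i+3,6i+5,6i+8,6i+4,6i+1)\qquad(i\ge1,\ 6i+8\le\ell),
\]
and one more. The last cycle is $(\ell-3,\ell,\ell-2)$ for odd $\ell$, and $(\ell-6,\ell-3,\ell-1,\ell,\ell-2,\ell-5)$ for even $\ell$. The group $\langle x_1,x_2\rangle$ is transitive, so Riemann's existence theorem gives a covering of type A2 or A1.

Consider an invariant partition into parts of size at least $2$. The $5$-cycle $x_3^6$ preserves every part, as otherwise it would move at least ten points. So $\{1,3,4,5,8\}$ lies in one part. This part is preserved by $x_3$, and also by $x_1$, which interchanges $3$ and $4$. Hence it is the whole set, and the group is primitive.
\end{proof}

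The rows B, and likewise the rows C, account once for each $\ell\ge11$ which is divisible by neither $3$ nor $4$. Put $\zeta:=e^{\pi i/3}$.

\begin{lem}\label{lem:form}
Let $\ell>2$ be divisible by neither $3$ nor $4$. There are coprime $z,w\in\mZ[\zeta]$ with $\abs z^2-2\abs w^2=\ell$ and $0<2\abs w<\abs z$.
\end{lem}
\begin{proof}
For every prime $q$ the equation has a solution in $\mZ[\zeta]\otimes\mZ_q$, which can be chosen so that the norm of $w$ is a unit if $q\mid\ell$. To see this, recall that for $q\ne3$ every unit of $\mZ_q$ is a norm. For $q\ge5$, let $w$ have as norm a unit $v$ for which $\ell+2v$ is a unit. For $q=2$, take $w=0$ if $\ell$ is odd, and $z=0$ if $\ell$ is even. For $q=3$, choose $w\in\{0,1\}$ with $\ell+2w^2\equiv1\pmod3$; this number is a square in $\mZ_3$.

If a nondegenerate indefinite integral quadratic form in at least four variables represents a nonzero integer over every $\mZ_q$, then it does so over $\mZ$, with any prescribed approximation to given local solutions at finitely many primes \cite[Chapter 9, Theorem 1.5]{Cas}. So there is a solution in $\mZ[\zeta]$ with $\abs w^2$ prime to $\ell$. Then $z$ and $w$ are coprime.

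Choose a coprime solution with $\abs z$ minimal. We have $w\ne0$ since $\ell>1$. Multiplying $w$ by a unit, we may assume that the angle between $(1+\zeta)z$ and $w$ is at most $\pi/6$. The substitution
\[
(z,w)\mapsto\bigl((1+\zeta)z-2w,\ -z+(1+\bar\zeta)w\bigr)
\]
has determinant $1$ and preserves $\abs z^2-2\abs w^2$. By minimality,
\[
\abs z^2\le\abs{(1+\zeta)z-2w}^2\le3\abs z^2-6\abs z\abs w+4\abs w^2 .
\]
Thus $(\abs z-\abs w)(\abs z-2\abs w)\ge0$, and so $\abs z\ge2\abs w$. Equality would force the angle to be $\pi/6$, so that $z$ is a unit times $2w$. Then $w$ would be a unit and $\ell=2$.
\end{proof}

\begin{proof}[Proof for the rows B and C]
Let $\Gamma$ be the group of maps $x\mapsto\zeta^ax+b$ of $\mC$ with $b\in\mZ[\zeta]$. This is the $(2,3,6)$ triangle group. Put $\kappa:=(1+\zeta)/3$, so that $(1-\zeta^2)\kappa=1$. The quotient $\mC/\Gamma=\mP^1$ is a flat sphere of area $\sqrt3/12$. Its cone points $P_1,P_2,P_3$ are the images of $1/2,\kappa,0$, and have angles $\pi$, $2\pi/3$, $\pi/3$. If this metric is pulled back under a covering, then a point of weight $j$, in the sense of Lemma~\ref{lem:236}, has cone angle $j\pi/3$. An unramified point over any other point has weight $6$.

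\textbf{Step I:} \emph{The construction.} Take $z,w$ as in Lemma~\ref{lem:form}. Let $\Gamma_z\le\Gamma$ be the subgroup defined by $b\in z\mZ[\zeta]$, which has index $\abs z^2$. We define a polygon $\Delta$ with center $o$.
\begin{itemize}
\item In case B, let $o:=0$, and let $\Delta$ be the star with the twelve consecutive vertices $w,\ w\kappa,\ \zeta w,\ \zeta w\kappa,\ \dots,\ \zeta^5w,\ \zeta^5w\kappa$.
\item In case C, let $o:=z\kappa$, and let $\Delta$ be the regular hexagon with vertices $o+\zeta^aw\kappa$.
\end{itemize}
In both cases $\Delta$ is invariant under the stabilizer of $o$ in $\Gamma_z$. Since $2\abs w<\abs z$, the distinct images of $\Delta$ under $\Gamma_z$ are disjoint, and $\Delta$ contains no rotation center of $\Gamma_z$ other than $o$. Let $U\subset\mC$ be the complement of the interiors of these images. Its interior is connected, and $U/\Gamma_z$ is a disc bounded by two segments of equal length.

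Let $\tau$ be the rotation through $2\pi/3$ about the vertex $o+w\kappa$. It maps one of the two edges at this vertex onto the other, and maps the outer side of the first to the inner side of the second. Moreover,
\begin{equation}\label{equ:tau}
\tau(x)=o+\zeta^2(x-o)+w,
\end{equation}
so $\tau\in\Gamma$. Gluing the two boundary segments of $U/\Gamma_z$ by $\tau$ produces a flat sphere $Y$ with cone points. The projection $U\to\mC/\Gamma$ induces a map $h\colon Y\to\mP^1$. Away from finitely many points it is an orientation-preserving local isometry, so it is a holomorphic branched covering.

The part removed from $\mC/\Gamma_z$ consists of two triangles of area $\abs w^2\sqrt3/12$ each. Hence $\deg h=\abs z^2-2\abs w^2=\ell$. In case B, the cone point of weight $1$ has been replaced by two of weights $2$ and $5$. In case C, the cone point of weight $2$ has been replaced by two of weight $4$. So the weights different from $6$ are those listed under B, respectively C, in \eqref{equ:weights}. Their distribution over $P_1,P_2,P_3$ is determined by $\ell$ modulo $6$, and is the one in Table~\ref{table:new}.

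\textbf{Step II:} \emph{Indecomposability.} Write $h=h_2\circ h_1$, where $h_1\colon Y\to Y'$ has degree $d>1$. The preimages in $Y$ of a point of $Y'$ of weight $j$ have weights which are multiples of $j$ and add up to $jd$. Suppose that some such $j$ does not divide $6$. In case B this gives $jd=5$, which is impossible. In case C it gives $j=4$ and $d=2$. But then the fiber of $h_1$ through the point of weight $1$ contains a second point of weight $1$, and there is none.

So all weights on $Y'$ divide $6$. In other words, $h_2$ is branched at most over $P_1,P_2,P_3$, with branch cycles of orders dividing $2,3,6$. Thus $h_2$ is the natural map $\mC/\Gamma'\to\mC/\Gamma$ for some $\Gamma'\le\Gamma$. After conjugating $\Gamma'$, the composite $U\to Y\to\mC/\Gamma'$ agrees with the natural projection on a small disc, and hence on all of $U$ by analytic continuation. By looking at points of the edges of $\Delta$ with trivial stabilizer in $\Gamma$, we see that $\Gamma'$ contains $\Gamma_z$ and $\tau$. By \eqref{equ:tau}, it contains the translation by $w$. The translations in $\Gamma'$ form an ideal of $\mZ[\zeta]$ containing the coprime elements $z$ and $w$. Therefore $\Gamma'=\Gamma$ and $\deg h_2=1$.
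\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} T.~C. Burness and R.~M. Guralnick, \emph{Fixed point ratios for finite primitive groups and applications}, Adv. Math. \textbf{411} (2022), 108778; arXiv:2112.03967.

\bibitem{Cas} J.~W.~S. Cassels, \emph{Rational Quadratic Forms}, Academic Press, 1978.

\bibitem{Con1} M.~D.~E. Conder, \emph{Generators for alternating and symmetric groups}, J. London Math. Soc. (2) \textbf{22} (1980), 75--86.

\bibitem{Con2} M.~D.~E. Conder, \emph{More on generators for alternating and symmetric groups}, Quart. J. Math. Oxford (2) \textbf{32} (1981), 137--163.

\bibitem{DM} J.~D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{Fr} M.~D. Fried, \emph{Alternating groups and moduli space lifting invariants}, Israel J. Math. \textbf{179} (2010), 57--125.

\bibitem{FM} D. Frohardt and K. Magaard, \emph{Composition factors of monodromy groups}, Ann. of Math. \textbf{154} (2001), 327--345.

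\bibitem{Gur} R.~M. Guralnick, \emph{The genus of a permutation group}, in Groups, Combinatorics and Geometry (Durham, 1990), Cambridge Univ. Press, 1992, 351--363.

\bibitem{GM} R.~M. Guralnick and K. Magaard, \emph{On the minimal degree of a primitive permutation group}, J. Algebra \textbf{207} (1998), 127--145.

\bibitem{GN} R.~M. Guralnick and M.~G. Neubauer, \emph{Monodromy groups of branched coverings: the generic case}, Contemp. Math. \textbf{186} (1995), 325--352.

\bibitem{GS} R.~M. Guralnick and J. Shareshian, \emph{Symmetric and alternating groups as monodromy groups of Riemann surfaces I}, Mem. Amer. Math. Soc. \textbf{189} (2007), no.~886.

\bibitem{GT} R.~M. Guralnick and J.~G. Thompson, \emph{Finite groups of genus zero}, J. Algebra \textbf{131} (1990), 303--341.

\bibitem{KLN} J. K\"onig, A. Leitner and D. Neftin, \emph{Almost-regular dessins d'enfant on a torus and sphere}, Topology Appl. \textbf{243} (2018), 78--99.

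\bibitem{LaSe} V. Landazuri and G.~M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{LT} M. Larsen and P.~H. Tiep, \emph{Uniform character bounds for finite classical groups}, Ann. of Math. \textbf{200} (2024), 1--70; arXiv:2403.09046.

\bibitem{LP} M.~W. Liebeck and L. Pyber, \emph{Upper bounds for the number of conjugacy classes of a finite group}, J. Algebra \textbf{198} (1997), 538--562.

\bibitem{LSa} M.~W. Liebeck and J. Saxl, \emph{Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. (3) \textbf{63} (1991), 266--314.

\bibitem{LSh} M.~W. Liebeck and A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem{NZ} D. Neftin and M.~E. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus}, arXiv:2403.17167.

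\bibitem{NZ2} D. Neftin and M.~E. Zieve, \emph{Monodromy groups of product type}, arXiv:2403.17168.

\bibitem{PP} M.~A. Pascali and C. Petronio, \emph{Surface branched covers and geometric $2$-orbifolds}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5885--5920.

\bibitem{Roi} Y. Roichman, \emph{Upper bound on the characters of the symmetric groups}, Invent. Math. \textbf{125} (1996), 451--485.

\bibitem{Ser} J.-P. Serre, \emph{Rel\`evements dans $\tilde A_n$}, C. R. Acad. Sci. Paris S\'er. I \textbf{311} (1990), 477--482.

\bibitem{Thu} W.~P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. \textbf{1} (1998), 511--549.

\end{thebibliography}

\end{document}
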